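\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\area{\mathfrak m}
\newcommand\CT{\mathcal C}
\newcommand\HH{\mathcal H}
\newcommand\KK{\mathcal K}
\newcommand\dbar{\bar\partial}
\newcommand\RS{R^\infty(\sigma(S),\mu)}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Quotients of Cauchy Transforms]{Multiplication Operators and Quotients of Cauchy Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
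Let $S$ be a subnormal operator whose minimal normal extension $N$ has scalar spectral measure $\mu$, and let $f\in\RS$. L. Yang determined when the restriction $M_{S,f}$ of $f(N)$ is invertible or Fredholm, and computed its spectrum and essential spectrum. His proof uses Tolsa's theory of analytic capacity and an approximation scheme of Vitushkin type. We give a short proof that uses neither. It rests on the following fact, which we derive from the classical Calder\'on--Zygmund weak type inequality: if $q$ is bounded and $u$ and $qu$ are Cauchy transforms of measures, then so is $q^2u$. We also shorten the proof of Yang's supplement for irreducible operators, where Tolsa's theorem is still used, and we correct the Fredholm criterion for operators with a normal summand.
\end{abstract}
\maketitle

\section{\textbf{Introduction}}

\subsection{Background}
Throughout, $S$ is a subnormal operator on a separable Hilbert space $\HH$, $N$ is its minimal normal extension on $\KK$, and $\mu$ is a scalar spectral measure for $N$. Thus $\spt\mu=\sigma(N)\subset\sigma(S)$; see \cite{conway}. We call $S$ \emph{pure} if it has no nonzero normal summand. Put
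\[
M(S)=\{f\in L^\infty(\mu):\ f(N)\HH\subset\HH\},\qquad M_{S,f}=f(N)|_{\HH}.
\]
For compact $K\supset\spt\mu$, the rational functions with poles off $K$ have a weak-star closure in $L^\infty(\mu)$, denoted by $R^\infty(K,\mu)$. One has $\RS\subset M(S)$. The problem is to decide from $f\in\RS$ whether $M_{S,f}$ is invertible or Fredholm.

The answer is phrased in terms of Cauchy transforms. Let $\area$ be area measure; ``a.e.'' refers to $\area$ unless another measure is named. Let $M_0(\C)$ be the space of complex Borel measures with compact support. For $\nu\in M_0(\C)$ write
\[
\tilde\nu(z)=\int\frac{d|\nu|(w)}{|w-z|},\qquad \CT\nu(z)=\int\frac{d\nu(w)}{w-z},
\]
the latter being defined where the former is finite. Both functions are locally integrable, and $\dbar\,\CT\nu=-\pi\nu$ as distributions. Set
\[
E_\nu=\{z:\ \tilde\nu(z)<\infty,\ \CT\nu(z)\ne0\}.
\]
For $A\subset L^\infty(\mu)$, let $A^\perp$ consist of the measures $\nu\ll\mu$ that annihilate $A$. For $H,G\in\KK$, define $\mu_{H,G}\ll\mu$ by $\int f\,d\mu_{H,G}=(f(N)H,G)$. There are two \emph{envelopes},
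\[
E_S=\bigcup_{H\in\HH,\ G\perp\HH}E_{\mu_{H,G}},\qquad
E_S^\infty=\bigcup_{\nu\in\RS^\perp}E_\nu ,
\]
and $E_S\subset E_S^\infty\subset\sigma(S)$. As in \cite{y24}, $M_a(S)$ is the weak-star closed algebra generated by the functions $\CT(\varphi\area)$, where $\varphi$ is bounded, has compact support and vanishes a.e.\ on $E_S$. It lies between $\RS$ and $M(S)$. The \emph{Chaumat map} \cite{cha74} is given by
\begin{equation}\label{rho}
\rho_S(f)(\lambda)=\frac{\CT(f\nu)(\lambda)}{\CT\nu(\lambda)},\qquad\lambda\in E_\nu ,
\end{equation}
where $\nu$ is any of the measures defining the envelope. This defines $\rho_S(f)$ on $E_S$ if $f\in M_a(S)$, and on $E_S^\infty$ if $f\in\RS$. These assertions are checked in Section 3.

For a function $F$ on a set $E$, let $cl(F,E)$ be the closure of $F(E)$. Let $cl_e(F,E)$ be the set of limits of sequences $F(\lambda_n)$, where $\lambda_n\in E$ converges to a point of the essential spectrum $\sigma_e(S)$.

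\subsection{Known Results}
Spectral mapping theorems of this kind were obtained by Conway and Olin \cite{co77} for weak-star limits of polynomials, by Axler \cite{a82} for Bergman spaces, and by Dudziak \cite{dud84} for $R^\infty(K,\mu)$ under regularity assumptions on $K$. Dudziak conjectured that, when $R^\infty(K,\mu)$ has no $L^\infty$ summand, an element is invertible as soon as its image under the Chaumat map is bounded away from zero. Yang \cite{y23} proved this by combining Tolsa's theorems on analytic capacity \cite{Tol03} with Paramonov's version of the Vitushkin scheme.

The general problem was solved in \cite{y24}. The invertibility criterion there is obtained by adapting the whole argument of \cite{y23}. The Fredholm criterion needs analytic capacity again, together with Puiseux expansions. The irreducible case needs Thomson's coloring scheme \cite{thomson} and a further Vitushkin approximation. We know of no other proofs of these results.

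\subsection{Main Results}
The following statements are Yang's \cite[Theorems 3.4, 3.8 and 4.1, Corollaries 4.2 and 4.7]{y24}, apart from adjustments for operators that are not pure. Our contribution is the proof.

\begin{theorem}\label{ThmInv}
For $f\in M_a(S)$, and in particular for $f\in\RS$, the following are equivalent.
\begin{enumerate}
\item[(a)] $M_{S,f}$ is invertible.
\item[(b)] $f$ is invertible in $M(S)$.
\item[(c)] $1/f\in L^\infty(\mu)$, and $|\rho_S(f)|\ge\epsilon$ on $E_S$ for some $\epsilon>0$.
\item[(d)] $1/f\in L^\infty(\mu)$, and $|\rho_S(f)|\ge\epsilon$ a.e.\ on $E_S$ for some $\epsilon>0$.
\item[(e)] $f$ is invertible in $M_a(S)$.
\end{enumerate}
If $S$ is pure, the condition $1/f\in L^\infty(\mu)$ can be omitted in (c) and (d).
\end{theorem}

An eigenvalue of $S$ is an atom of $\mu$, so each $f\in L^\infty(\mu)$ has a value there. A pure $S$ has no eigenvalues.

\begin{theorem}\label{ThmFred}
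Let $A$ be $\RS$ or $M_a(S)$, and let $f\in A$. Assume that $S$ is pure or, more generally, that
\begin{equation}\label{eig}
f(\lambda)\ne0\ \text{ for every eigenvalue $\lambda$ of $S$ in }\sigma_e(S).
\end{equation}
Then $M_{S,f}$ is Fredholm if and only if
\begin{equation}\label{fact}
f=(z-z_1)\cdots(z-z_n)f_0,
\end{equation}
where $n\ge0$, $z_i\in\sigma(S)\setminus\sigma_e(S)$, and $f_0\in A$ is invertible in $M(S)$. The index is then $\sum_i\ind(S-z_i)$.
\end{theorem}

A factorization \eqref{fact} forces \eqref{eig}, so the hypothesis cannot be weakened. It is missing from \cite[Corollary 4.2(2)]{y24}; see Example \ref{Ex}.

\begin{corollary}\label{CorSpec}
If $f\in M_a(S)$ has essential range $\sigma(f)$, then $\sigma(M_{S,f})=\sigma(f)\cup cl(\rho_S(f),E_S)$. If $S$ is pure, then
\[
\sigma(M_{S,f})=cl(\rho_S(f),E_S),\qquad \sigma_e(M_{S,f})=cl_e(\rho_S(f),E_S).
\]
\end{corollary}

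We never approximate $1/f$. We divide the annihilating measures by $f$ and apply the Hahn--Banach theorem. The division is supplied by Theorem \ref{ThmKey}, which is the new ingredient. Beyond standard real, complex and functional analysis, the proofs of the three results above use only the classical inequality \eqref{CZ}. No result of \cite{cha74}, \cite{y23} or \cite{y24} is assumed. Dudziak's conjecture is proved on the way, in Theorem \ref{ThmAlg}.

Section 5 treats the supplement \cite[Theorem 5.1, Corollary 5.2]{y24}. There, and only there, we use Tolsa's theorems. A distance function takes the place of the schemes of Thomson and Vitushkin.

\begin{theorem}\label{ThmIrr}
Let $S$ be irreducible, $\dim\HH>1$, and $f\in\RS$. Then $M_{S,f}$ is invertible if and only if $f$ is invertible in $\RS$. Thus in Theorem \ref{ThmFred} the factor $f_0$ is invertible in $\RS$. Moreover, $E_S$ can be replaced by $E_S^\infty$ in Corollary \ref{CorSpec}.
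\end{theorem}

The letter $C$ denotes absolute constants, $\D(\lambda,r)$ is an open disk, and $\nu_B$ is the restriction of $\nu$ to $B$.

\section{\textbf{Quotients of Cauchy Transforms}}

This section is devoted to the following result.

\begin{theorem}\label{ThmKey}
Let $\nu_0,\nu_1\in M_0(\C)$ satisfy $\CT\nu_1=q\,\CT\nu_0$ a.e., where $q$ is measurable and $|q|\le1$. Then there is $\nu_2\in M_0(\C)$ with
\[
\CT\nu_2=q\,\CT\nu_1\ \text{ a.e.}\qquad\text{and}\qquad|\nu_2|\le C(|\nu_0|+|\nu_1|).
\]
\end{theorem}

The last inequality is an inequality between measures. For $\nu\in M_0(\C)$ put
\[
\nu^*(z)=\sup_{r>0}\frac{|\nu|(\overline{\D(z,r)})}{r^2}
+\sup_{r>0}\left|\int_{|w-z|>r}\frac{d\nu(w)}{(w-z)^2}\right| .
\]
The weak type $(1,1)$ bounds for the Hardy--Littlewood maximal function and the maximal Beurling transform say that
\begin{equation}\label{CZ}
\area\{\nu^*>t\}\le C\|\nu\|/t,\qquad t>0.
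\end{equation}
See \cite{cz52} or \cite[Chapters I and II]{stein}, and \cite[Chapter 2]{Tol14} for the formulation with measures.

We use approximate derivatives \cite[Section 6.1]{eg}. A function that agrees with a Lipschitz function on a measurable set is approximately differentiable a.e.\ on that set, with the same derivative. We write $\dbar_{ap}$ for the approximate $\bar z$-derivative, and $\nu'$ for the density of the absolutely continuous part of $\nu$.

The next lemma is known. For (b) and (d) see Haj\l asz \cite{h96} and Ambrosio, Ponce and Rodiac \cite[Theorems 1.1 and 1.2]{apr20}, where a density argument like the one below is also used. We include the short proof.

\begin{lemma}\label{LemLip}
Let $\nu\in M_0(\C)$ and $t>0$.
\begin{enumerate}
\item[(a)] $\tilde\nu\le(2+\|\nu\|)\sqrt t$ on $\{\nu^*\le t\}$.
\item[(b)] $\CT\nu$ is $Ct$-Lipschitz on $\{\nu^*\le t\}$.
\item[(c)] $\limsup_{s\to\infty}s\,\area(K\cap\{\nu^*>s\})\le C|\nu|(K)$ for compact $K$.
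\item[(d)] $\CT\nu$ is approximately differentiable a.e., and $\dbar_{ap}\CT\nu=-\pi\nu'$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\nu^*(x)\le t$, integration by parts in the radius gives
\begin{equation}\label{radial}
\int_{|w-x|\le r}\frac{d|\nu|(w)}{|w-x|}\le2rt,\qquad
\int_{|w-x|>r}\frac{d|\nu|(w)}{|w-x|^3}\le\frac{3t}{r}.
\end{equation}
Hence $\tilde\nu(x)\le2rt+\|\nu\|/r$, and $r=t^{-1/2}$ gives (a).

(b) Let $\nu^*(x),\nu^*(y)\le t$ and $r=2|x-y|>0$. By \eqref{radial}, the disk $|w-x|\le r$ contributes at most $4rt$ to each of $\CT\nu(x)$ and $\CT\nu(y)$. Outside this disk, $|w-y|\ge|w-x|/2$ and
\[
\frac1{w-y}-\frac1{w-x}=\frac{y-x}{(w-x)^2}+\frac{(y-x)^2}{(w-x)^2(w-y)} .
\]
The first term contributes at most $t|x-y|$ by the definition of $\nu^*$. The second contributes at most $3t|x-y|$ by \eqref{radial}.

(c) If $O\supset K$ is open, then $(\nu_{\C\setminus O})^*$ is bounded on $K$. So $K\cap\{\nu^*>s\}\subset\{(\nu_O)^*>s/2\}$ for large $s$. Apply \eqref{CZ} to $\nu_O$ and shrink $O$ to $K$.

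(d) By (b) and Lipschitz extension, $\CT\nu$ is approximately differentiable a.e.\ on $\{\nu^*\le t\}$, with $|\dbar_{ap}\CT\nu|\le Ct$. By \eqref{CZ}, the function $L\nu=\dbar_{ap}\CT\nu+\pi\nu'$ is therefore defined a.e., and $\area\{|L\nu|>t\}\le C\|\nu\|/t$ for all $t$. The linear map $L$ vanishes on $\varphi\area$ for $\varphi\in C_c^\infty$. It also vanishes on measures supported on compact sets of area zero, whose Cauchy transforms are analytic off those sets. Sums of measures of these two kinds are norm dense in $M_0(\C)$, so $L=0$.
\end{proof}

We now apply Lipschitz truncation, a method familiar from the calculus of variations \cite{af84}.

\begin{proof}[Proof of Theorem \ref{ThmKey}]
Put $u_0=\CT\nu_0$, $u_1=\CT\nu_1$, $u_2=qu_1$, $\tau=|\nu_0|+|\nu_1|$, and
\[
Y_t=\{\nu_0^*\le t,\ \nu_1^*\le t,\ u_1=qu_0\}.
\]
For $x,y\in Y_t$, expanding the right side shows that
\begin{align*}
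u_2(x)-u_2(y)={}&\bigl(q(x)+q(y)\bigr)\bigl(u_1(x)-u_1(y)\bigr)\\
&-q(x)q(y)\bigl(u_0(x)-u_0(y)\bigr).
\end{align*}
By Lemma \ref{LemLip}(a),(b), the function $u_2$ is $Ct$-Lipschitz on $Y_t$ and is $O(\sqrt t)$ there. Extend and truncate its real and imaginary parts. This gives a $Ct$-Lipschitz function $v_t$ on $\C$ with $v_t=u_2$ on $Y_t$ and $\|v_t\|_\infty=O(\sqrt t)$. Since $\area(\C\setminus Y_t)=O(1/t)$ and $u_2\in L^1_{loc}$, we have $v_t\to u_2$ in $L^1_{loc}$ as $t\to\infty$.

On $Y_t\cap\{u_0=0\}$ we have $v_t=0$, so $\dbar v_t=0$ a.e.\ there. On the rest of $Y_t$ we have $v_t=u_1^2/u_0$, so Lemma \ref{LemLip}(d) gives
\[
\dbar v_t=2q\,\dbar_{ap}u_1-q^2\,\dbar_{ap}u_0=-\pi(2q\nu_1'-q^2\nu_0')\quad\text{a.e.}
\]
Thus $|\dbar v_t|\le2\pi\tau'$ a.e.\ on $Y_t$, while $|\dbar v_t|\le Ct$ a.e.\ on $\C$. Let $\varphi\in C_c^\infty$ have support $K$ and satisfy $|\varphi|\le1$. By Lemma \ref{LemLip}(c),
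\begin{align*}
\left|\int u_2\,\dbar\varphi\,d\area\right|
&=\lim_{t\to\infty}\left|\int\varphi\,\dbar v_t\,d\area\right|\\
&\le2\pi\tau(K)+C\limsup_{t\to\infty}t\,\area(K\setminus Y_t)\le C\tau(K).
\end{align*}
By the Riesz representation theorem, $\nu_2=-\pi^{-1}\dbar u_2$ is a measure, and $|\nu_2|(O)\le C\tau(O)$ for all open $O$. Regularity gives $|\nu_2|\le C\tau$. Finally, $u_2-\CT\nu_2$ agrees a.e.\ with an entire function by Weyl's lemma, and it tends to $0$ at infinity. Hence it vanishes a.e.
\end{proof}

\section{\textbf{Invertibility of Multipliers}}

\subsection{The algebras and their Chaumat maps}
This subsection collects routine facts; compare \cite[Chapter VI]{conway} and \cite[Section 3]{y24}. The first shows that envelopes are measurable. The estimate in its proof goes back to Browder \cite{b67}.

\begin{lemma}\label{LemMeas}
For any family $\mathcal N$ of complex measures $\nu\ll\mu$, the set $\bigcup_{\nu\in\mathcal N}E_\nu$ differs from a countable subunion by a set of area zero.
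\end{lemma}

\begin{proof}
Let $\{\nu_j\}\subset\mathcal N$ be norm dense and $E'=\bigcup_jE_{\nu_j}$. Since $\CT$ is continuous into $L^1_{loc}$, we have $\CT\nu=0$ a.e.\ off $E'$ for each $\nu\in\mathcal N$. If $\lambda\in E_\nu$, then
\[
\frac1{r^2}\int_{\D(\lambda,r)}|\CT\nu-\CT\nu(\lambda)|\,d\area
\le\int\left(\frac1r\int_{\D(\lambda,r)}\frac{d\area(z)}{|w-z|}\right)\frac{d|\nu|(w)}{|w-\lambda|}.
\]
The bracket is at most $2\pi$ and tends to $0$ with $r$ when $w\ne\lambda$. So the left side tends to $0$, and $E'$ has density one at $\lambda$. Now apply Lebesgue's density theorem.
\end{proof}

We handle $R^\infty(K,\mu)$ and $M_a(S)$ together. Until the end of Subsection 3.2, $\mu$ may be any positive measure in $M_0(\C)$. For a bounded measurable set $X$, let $A_0(X)$ be the set of continuous functions $g$ on $\C$ whose distributional derivative $\dbar g$ is a locally bounded function vanishing a.e.\ on $X$. By the Leibniz rule this is an algebra, and it contains the polynomials. Let $A=A(X)$ be its weak-star closure in $L^\infty(\mu)$, and put
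\[
E=E(X)=X\cap\bigcup_{\nu\in A^\perp}E_\nu .
\]

\begin{proposition}\label{PropBasic}
The algebra $A$ has the following properties.
\begin{enumerate}
\item[(a)] $A$ is the weak-star closure of the functions $\CT(\varphi\area)$ with $\varphi$ bounded, compactly supported and zero a.e.\ on $X$. A measure $\nu\ll\mu$ is in $A^\perp$ if and only if $\CT\nu=0$ a.e.\ off $X$.
\item[(b)] If $g\in A_0(X)$ and $\lambda\in\C$, then $g-g(\lambda)$ is a uniform limit of functions in $(z-\lambda)A_0(X)$.
\item[(c)] For $\lambda\in E$, evaluation at $\lambda$ on $A_0(X)$ has a unique weak-star continuous extension $f\mapsto\rho(f)(\lambda)$ to $A$. It is multiplicative, so $|\rho(f)|\le\|f\|$. If $\nu\in A^\perp$ and $\tilde\nu(\lambda)<\infty$, then
\begin{equation}\label{mult}
\CT(f\nu)(\lambda)=\rho(f)(\lambda)\,\CT\nu(\lambda).
\end{equation}
\item[(d)] If $\lambda$ is an interior point of $E$ and $f\in A$, then $\rho(f)$ is analytic near $\lambda$, and $f-\rho(f)(\lambda)\in(z-\lambda)A$.
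\end{enumerate}
\end{proposition}

\begin{proof}
(a) These functions $\CT(\varphi\area)$ belong to $A_0(X)$. Conversely, let $g\in A_0(X)$, and let $\psi\in C_c^\infty$ equal $1$ near $X\cup\spt\mu$. Then $\psi g=\CT(\varphi\area)$ with $\varphi=-\pi^{-1}\dbar(\psi g)$. The description of $A^\perp$ follows from $\int\CT(\varphi\area)\,d\nu=-\int\varphi\,\CT\nu\,d\area$.

(b) The function $g_\delta=g+\pi^{-1}\CT(\dbar g\,\area_{\D(\lambda,\delta)})$ lies in $A_0(X)$ and is analytic near $\lambda$. Hence $(g_\delta-g_\delta(\lambda))/(z-\lambda)\in A_0(X)$. Also $\|g_\delta-g\|_\infty=O(\delta)$.

(c) If $\nu\in A^\perp$ and $\tilde\nu(\lambda)<\infty$, the finite measure $\nu/(z-\lambda)$ annihilates $(z-\lambda)A_0(X)$. By (b), $\CT(g\nu)(\lambda)=g(\lambda)\CT\nu(\lambda)$ for $g\in A_0(X)$. Choosing $\nu$ with $\lambda\in E_\nu$, we see that the quotient in \eqref{rho} is the required extension. The remaining claims follow from weak-star density and the separate continuity of multiplication.

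(d) Let $D=\D(\lambda,r)\subset E$. Consider the functions $f\in A$ for which $\rho(f)$ is analytic on $D$ and equals $f$ $\mu$-a.e.\ on $D$. They form a subspace containing $A_0(X)$. It is weak-star sequentially closed, because $f_n\to f$ weak-star implies $\rho(f_n)\to\rho(f)$ pointwise and boundedly. As $L^1(\mu)$ is separable, the Krein--\v Smulian theorem shows that it is all of $A$.

The maximum principle now gives $r|\rho(f)|\le\|(z-\lambda)f\|$ on $D$. Hence $r\|f\|\le\|(z-\lambda)f\|$ for $f\in A$. By weak-star compactness of balls and Krein--\v Smulian again, $(z-\lambda)A$ is weak-star closed. By (b) it contains $f-\rho(f)(\lambda)$ for all $f\in A_0(X)$, and so for all $f\in A$.
\end{proof}

If $K\supset\spt\mu$ is compact, a measure $\nu\ll\mu$ annihilates $R^\infty(K,\mu)$ exactly when $\CT\nu=0$ off $K$. So (a) gives $A(K)=R^\infty(K,\mu)$.

\subsection{Invertibility in $A(X)$}
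Call $A$ \emph{pure} if every Borel set that is $|\nu|$-null for all $\nu\in A^\perp$ is $\mu$-null. By Hahn--Banach, this means that $A$ has no $L^\infty$ summand. The case $X=K$ of the next theorem contains Dudziak's conjecture \cite[Theorem 1.1]{y23}.

\begin{theorem}\label{ThmAlg}
Let $f\in A$ satisfy $|\rho(f)|\ge\epsilon>0$ a.e.\ on $E$. If $A$ is pure, or if $1/f\in L^\infty(\mu)$, then $f$ is invertible in $A$.
\end{theorem}

\begin{proof}
We may take $\epsilon=1$. Let $q=1/\rho(f)$ at the points of $E$ where $|\rho(f)|\ge1$, and $q=0$ elsewhere. It is measurable by Lemma \ref{LemMeas} and \eqref{mult}.

If $\nu\in A^\perp$, then $f\nu\in A^\perp$, and both Cauchy transforms vanish a.e.\ off $E$. So \eqref{mult} gives $\CT\nu=q\,\CT(f\nu)$ a.e.\ on $\C$. Theorem \ref{ThmKey}, with $\nu_0=f\nu$ and $\nu_1=\nu$, yields a measure $J\nu$ such that
\[
\CT(J\nu)=q\,\CT\nu\ \text{ a.e.},\qquad|J\nu|\le b|\nu|,\qquad b=C(1+\|f\|).
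\]
By Proposition \ref{PropBasic}(a), $J\nu\in A^\perp$. A measure is determined by its Cauchy transform, so $J$ is linear and $J(f\nu)=\nu$.

Fix $\nu$ and write $J\nu=h\nu$ with $|h|\le b$. For $a\in\C$ we have $(1-ah)\nu=J((f-a)\nu)$, and therefore
\[
|1-ah|\le b\,|f-a|\qquad|\nu|\text{-a.e.}
\]
Outside one null set this holds for all $a\in\mathbb Q+i\mathbb Q$. At any remaining point $z$, let $a\to f(z)$ to get $f(z)h(z)=1$.

In particular $\{|f|<1/b\}$ is null for every $\nu\in A^\perp$, so $1/f\in L^\infty(\mu)$ in the pure case too. Finally, $\int f^{-1}d\nu=\int1\,d(J\nu)=0$ for every $\nu\in A^\perp$. By Hahn--Banach, $1/f\in A$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmInv}}
We return to the operator $S$. By Proposition \ref{PropBasic}(a), $M_a(S)=A(E_S)$, and this algebra is annihilated by every $\mu_{H,G}$ with $H\in\HH$, $G\perp\HH$. Hence $E(E_S)=E_S$ and
\[
\RS=A(\sigma(S))\subset M_a(S)\subset M(S).
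\]
Also $E(\sigma(S))=E_S^\infty$. By \eqref{mult}, the maps $\rho$ of the two algebras agree on $E_S$ and are given by \eqref{rho}.

Since the kernel of $\psi(N)$ reduces $N$, minimality gives
\begin{equation}\label{min}
\psi\in L^\infty(\mu),\ \ \psi(N)\HH=0\quad\Longrightarrow\quad\psi=0 .
\end{equation}
If $S$ is pure, so is $M_a(S)$. Indeed, let $\Delta$ be null for all measures in $M_a(S)^\perp$. Then $\chi_\Delta$ and $\bar z\chi_\Delta$ belong to $M(S)$, so $\chi_\Delta(N)\HH$ is a closed subspace of $\HH$ that reduces $N$. It must be zero, and $\mu(\Delta)=0$ by \eqref{min}.

\begin{proof}[Proof of Theorem \ref{ThmInv}]
(a)$\Rightarrow$(b). Let $T=M_{S,f}$ and $\Delta=\{|f|\le c\}$, where $0<c<\|T^{-1}\|^{-1}$. For $H\in\HH$,
\[
\|\chi_\Delta(N)H\|=\|(\chi_\Delta f^n)(N)T^{-n}H\|\le c^n\|T^{-1}\|^n\|H\|\to0 .
\]
By \eqref{min}, $1/f\in L^\infty(\mu)$. Moreover $f(N)^{-1}H=T^{-1}H\in\HH$.

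(b)$\Rightarrow$(c). We take powers, as in \cite[Proposition 3.7]{y24}. Let $\lambda\in E_\nu$, where $\nu=\mu_{H,G}$ with $H\in\HH$ and $G\perp\HH$. Each $f^{-n}\nu$ is again a measure of this form, so \eqref{mult} gives
\[
0<|\CT\nu(\lambda)|=|\rho_S(f)(\lambda)|^n|\CT(f^{-n}\nu)(\lambda)|
\le|\rho_S(f)(\lambda)|^n\|1/f\|^n\,\tilde\nu(\lambda).
\]
Letting $n\to\infty$, we get $|\rho_S(f)(\lambda)|\ge\|1/f\|^{-1}$.

The implications (c)$\Rightarrow$(d) and (e)$\Rightarrow$(a) are immediate. Theorem \ref{ThmAlg} gives (d)$\Rightarrow$(e) and the assertion about pure $S$.
\end{proof}

For pure $S$, \cite[Theorem 3.8]{y24} lists one more equivalent condition: $\rho_S(f)$ is invertible in the weak-star closure of $A_0(E_S)$ in $L^\infty(\area_{E_S})$. This implies (d). It follows from (e), because $\rho_S$ maps $M_a(S)$ into that closure by the Krein--\v Smulian argument of Proposition \ref{PropBasic}(d).

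\section{\textbf{Fredholm Multiplication Operators}}

Theorem \ref{ThmFred} is proved by removing one zero of $f$ at a time. Two lemmas locate the zeros. Note that $\ker(S-\zeta)\subset\ker(S-\zeta)^*$ for all $\zeta$, since $N$ is normal.

\begin{lemma}\label{LemEig}
(a) Let $k\in\HH$ be a unit vector with $S^*k=\bar\zeta k$ and $Sk\ne\zeta k$. Then $\zeta\in E_S$, and $(M_{S,f}k,k)=\rho_S(f)(\zeta)$ for $f\in M_a(S)$.

(b) Let $\lambda\in\sigma(S)\setminus\sigma_e(S)$. Either $\ind(S-\lambda)<0$ and $\lambda$ is interior to $E_S$, or $\ind(S-\lambda)=0$ and $\lambda$ is an eigenvalue isolated in $\sigma(S)$.
\end{lemma}

\begin{proof}
(a) The vector $G=(N-\zeta)^*k$ is orthogonal to $\HH$, and $\nu=\mu_{k,G}=(z-\zeta)\mu_{k,k}$. Thus $\tilde\nu(\zeta)=\CT\nu(\zeta)=\mu_{k,k}(\C\setminus\{\zeta\})$, which is positive because $Nk\neq\zeta k$. So $\zeta\in E_S$. The probability measure $\mu_{k,k}$ annihilates $(z-\zeta)M(S)$. By Proposition \ref{PropBasic}(b),(c), it represents $f\mapsto\rho_S(f)(\zeta)$.

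(b) The index is at most $0$. If it is negative, it is negative at all nearby points, and (a) applies at each of them. If it is $0$, then $\ker(S-\lambda)=\ker(S-\lambda)^*$ is a nonzero reducing subspace, and $S-\lambda$ is invertible on its complement.
\end{proof}

The determinant in the next proof also appears in \cite[Lemma 4.4]{y24}. Here Rouch\'e's theorem is all that we need to apply to it.

\begin{lemma}\label{LemZero}
Let $f\in M_a(S)$, and suppose that $T=M_{S,f}$ is Fredholm and injective but not surjective. Then $\rho_S(f)$ vanishes at an interior point of $E_S$.
\end{lemma}

\begin{proof}
Let $\mathcal M=\ker T^*$. The map $(x,y)\mapsto(T-w)x+y$ from $\HH\oplus\mathcal M$ to $\HH$ is invertible at $w=0$. So it has an inverse depending analytically on $w$ in some disk $|w|<\delta$. This identifies $\HH/(T-w)\HH$ with $\mathcal M$, and the operator induced by $S$ on the quotient with an analytic matrix function $S_w$. Put $P(\zeta,w)=\det(\zeta-S_w)$. We claim that
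\begin{equation}\label{det}
P(\zeta,w)=0\quad\Longrightarrow\quad\zeta\in E_S\ \text{ and }\ \rho_S(f)(\zeta)=w .
\end{equation}
Indeed, if $P(\zeta,w)=0$, some unit vector $k$ is orthogonal to both $(S-\zeta)\HH$ and $(T-w)\HH$. Then $S^*k=\bar\zeta k$ and $(Tk,k)=w$. If $Sk=\zeta k$, then $Tk=f(\zeta)k=wk$, although $T-w$ is injective. So Lemma \ref{LemEig}(a) applies and gives \eqref{det}.

Choose $\lambda$ with $P(\lambda,0)=0$. By \eqref{det}, $\rho_S(f)(\lambda)=0$, and $w=0$ is the only zero of $P(\lambda,\cdot)$. By Rouch\'e's theorem, $P(\zeta,\cdot)$ has a zero for every $\zeta$ near $\lambda$. All such $\zeta$ lie in $E_S$ by \eqref{det}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmFred}]
If \eqref{fact} holds, then $T=M_{S,f}$ is a product of Fredholm operators, and their indices add.

Conversely, suppose that $T$ is Fredholm and not invertible. We shall find $\lambda\in\sigma(S)$ and $f_1\in A$ with $f=(z-\lambda)f_1$. For any such factorization, $S-\lambda$ and $T_1=M_{S,f_1}$ are commuting factors of $T$. So both are Fredholm, and
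\begin{equation}\label{drop}
\dim\ker T_1\le\dim\ker T,\qquad\ind T_1\ge\ind T .
\end{equation}
We arrange that one of these inequalities is strict.

If $T$ is injective, Lemma \ref{LemZero} and Proposition \ref{PropBasic}(d) give the factorization. The factor $S-\lambda$ is injective and not invertible, so its index is negative. Thus $\ind T_1>\ind T$.

If $T$ is not injective, its kernel is finite dimensional and invariant under $S$, so it contains an eigenvector of $S$. (This case does not occur for pure $S$.) The eigenvalue $\lambda$ satisfies $f(\lambda)=0$, and $\lambda\notin\sigma_e(S)$ by \eqref{eig}. We apply Lemma \ref{LemEig}(b).
\begin{itemize}
\item If $\ind(S-\lambda)<0$, Proposition \ref{PropBasic}(d) gives $f-\rho_S(f)(\lambda)=(z-\lambda)f_1$. Evaluating at the atom $\lambda$ shows that $\rho_S(f)(\lambda)=0$. Again $\ind T_1>\ind T$.
\item If $\lambda$ is isolated in $\sigma(S)$, put $\chi=\chi_{\{\lambda\}}$ and $f_1=(f+\chi)/(z-\lambda+\chi)$. Then $f_1\in A$ by Runge's theorem, and $f=(z-\lambda)f_1$. Since $f_1(\lambda)=1$, we have $\ker T_1\ne\ker T$.
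\end{itemize}

In every case \eqref{drop} gives $\dim\ker T_1^*<\dim\ker T^*$, and $f_1$ inherits \eqref{eig}. After finitely many steps we reach an invertible operator $M_{S,f_0}$. Theorem \ref{ThmInv} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorSpec}]
The formulas for the spectrum are Theorem \ref{ThmInv} applied to $f-a$, $a\in\C$. Now let $S$ be pure and $F=\rho_S(f)$. It suffices to show that $M_{S,f}$ is Fredholm if and only if $0\notin cl_e(F,E_S)$. Necessity follows from \eqref{fact} and Theorem \ref{ThmInv}(c).

If $0\notin cl_e(F,E_S)$, then $|F|$ is bounded away from zero on $E_S\cap V$ for some open $V\supset\sigma_e(S)$. By Lemma \ref{LemEig}(b), $\Omega=\sigma(S)\setminus\sigma_e(S)$ is an open subset of $E_S$, so $F$ is analytic on $\Omega$. Each component of $\Omega$ has its boundary in $\sigma_e(S)$, hence meets $V$. The zeros of $F$ are therefore isolated. They lie in the compact set $\sigma(S)\setminus V\subset\Omega$, so there are finitely many.

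Divide them out by Proposition \ref{PropBasic}(d). We get $f=pf_0$, where $p$ is a polynomial with zeros in $\Omega$, $f_0\in M_a(S)$, and $\rho_S(f_0)$ has no zeros in $\Omega$. Then $|\rho_S(f_0)|$ is bounded away from zero on $\sigma(S)\setminus V$ and on $E_S\cap V$. So $M_{S,f_0}$ is invertible, and $M_{S,f}$ is Fredholm.
\end{proof}

\begin{example}\label{Ex}
Let $\mu$ be Lebesgue measure on $[0,1]$ plus a point mass at $0$, and let $S$ be multiplication by $z$ on $L^2(\mu)$. Then $\RS=L^\infty(\mu)$ and $\sigma(S)=\sigma_e(S)$. For $f=\chi_{(0,1]}$, the operator $M_{S,f}$ is a projection of corank one. It is Fredholm, but $f$ has no factorization \eqref{fact}.

The same example shows that $\sigma_e(M_{S,f})$ need not contain $\sigma(f)$, contrary to the non-pure case of \cite[Corollary 4.7]{y24}. If $S=N_0\oplus S_1$ with $N_0$ normal and $S_1$ pure, and $f\in\RS$, one has instead $\sigma_e(M_{S,f})=\sigma_e(f(N_0))\cup\sigma_e(M_{S_1,f})$. The last set is given by Corollary \ref{CorSpec}.
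\end{example}

\section{\textbf{The Case of Irreducible Subnormal Operators}}

In this section $S$ is irreducible and $\dim\HH>1$. Then $S$ is pure and $\spt\mu$ has more than one point. Theorem \ref{ThmIrr} will follow from the next statement.

\begin{proposition}\label{PropGraph}
If $f\in\RS$ and $\lambda\in E_S^\infty$, there are $\lambda_n\in E_S$ with $\lambda_n\to\lambda$ and $\rho_S(f)(\lambda_n)\to\rho_S(f)(\lambda)$.
\end{proposition}

Let $\gamma$ denote analytic capacity, extended to Borel sets by taking the supremum over compact subsets. Classically, $\gamma(B)\le\length(B)$, and $\gamma(\Gamma)\ge\operatorname{diam}(\Gamma)/4$ for a continuum $\Gamma$ \cite[Chapter 1]{Tol14}. Here length means one-dimensional Hausdorff measure. Put
\[
\CT_*\nu(z)=\sup_{\delta>0}\left|\int_{|w-z|>\delta}\frac{d\nu(w)}{w-z}\right| .
\]
This function is lower semicontinuous. Indeed, at a given point $z$ the supremum may be restricted to radii with $|\nu|(\partial\D(z,\delta))=0$, and for these the integral is continuous at $z$.

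We use two theorems of Tolsa (\cite{Tol03}; see \cite[Proposition 4.16, Theorem 6.1, Corollary 6.3]{Tol14}). For Borel sets $B_1,B_2$, for $\nu\in M_0(\C)$ and for $t>0$,
\begin{equation}\label{Tolsa}
\gamma(B_1\cup B_2)\le C\bigl(\gamma(B_1)+\gamma(B_2)\bigr),\qquad
\gamma\{\CT_*\nu>t\}\le C\|\nu\|/t .
\end{equation}

The following lemma replaces \cite[Theorem 5.3]{y24}. Its proof uses the standard device of a distance that ignores the length spent in a given set.

\begin{lemma}\label{LemPath}
Let $\lambda\in\sigma(S)$, and let $D=\D(\lambda,r)$ satisfy $\mu(\C\setminus D)>0$. If an open set $O$ contains almost all of $E_S\cap D$, then $r\le C\gamma(O)$.
\end{lemma}

\begin{proof}
Let $d(z)$ be the infimum of $\length(\Gamma\setminus O)$ over polygonal paths $\Gamma$ from $z$ to $\C\setminus D$. The function $d$ is $1$-Lipschitz, locally constant on $O$, and zero off $D$. So $\dbar d=0$ a.e.\ on $E_S$, that is, $d\in A_0(E_S)$.

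As $d$ is real, $M_{S,d}$ is a self-adjoint operator commuting with $S$. By irreducibility it is a scalar. By \eqref{min}, $d$ is constant $\mu$-a.e., and the constant is $0$ because $\mu(\C\setminus D)>0$. Hence $d=\rho_S(d)=0$ on $E_S$. Corollary \ref{CorSpec} with $f=z$ shows that $E_S$ is dense in $\sigma(S)$, so $d(\lambda)=0$.

For every polygonal path $\Gamma$ from $\lambda$ to $\C\setminus D$, \eqref{Tolsa} gives
\[
r/4\le\gamma(\Gamma)\le C\bigl(\gamma(O)+\length(\Gamma\setminus O)\bigr).
\]
Take the infimum over $\Gamma$.
\end{proof}

The remaining step follows the idea of \cite[Lemma 5.5]{y24}, namely the continuity of Cauchy transforms in analytic capacity \cite[Lemma 3.2]{acy19}.

\begin{proof}[Proof of Proposition \ref{PropGraph}]
Choose $\nu\in\RS^\perp$ with $\lambda\in E_\nu$, and let $\nu_r=\nu_{\D(\lambda,2r)}$. Since $\tilde\nu(\lambda)<\infty$, we have $\|\nu_r\|=o(r)$ as $r\to0$. Fix $\epsilon>0$. By \eqref{Tolsa}, the open set
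\[
O_r=\{\CT_*\nu_r>\epsilon\}\cup\{\CT_*(f\nu_r)>\epsilon\}
\]
has $\gamma(O_r)=o(r)$. By Lemma \ref{LemPath}, the set $(E_S\cap\D(\lambda,r))\setminus O_r$ has positive area for small $r$. Choose $z_r$ in it with $\tilde\nu(z_r)<\infty$.

Then $|\CT\nu_r(z_r)|\le\epsilon$. Also $\CT(\nu-\nu_r)(z_r)\to\CT\nu(\lambda)$ by dominated convergence, since $|w-z_r|\ge|w-\lambda|/2$ off $\D(\lambda,2r)$. The same two statements hold for $f\nu$. As $\epsilon$ is arbitrary, there are $\lambda_n\in E_S$ with $\tilde\nu(\lambda_n)<\infty$ and
\[
\lambda_n\to\lambda,\qquad\CT\nu(\lambda_n)\to\CT\nu(\lambda)\ne0,\qquad\CT(f\nu)(\lambda_n)\to\CT(f\nu)(\lambda).
\]
Now use \eqref{rho}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmIrr}]
By Proposition \ref{PropGraph}, the graphs of $\rho_S(f)$ over $E_S$ and over $E_S^\infty$ have the same closure. So the two envelopes give the same sets $cl$ and $cl_e$.

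If $M_{S,f}$ is invertible, Theorem \ref{ThmInv} gives $1/f\in L^\infty(\mu)$ and $|\rho_S(f)|\ge\epsilon$ on $E_S$, hence on $E_S^\infty$. Theorem \ref{ThmAlg} with $X=\sigma(S)$ shows that $1/f\in\RS$. The converse is clear. The assertion about $f_0$ is the same statement applied to $M_{S,f_0}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{af84} E. Acerbi and N. Fusco, \textit{Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. {\bf 86} (1984), 125--145.

\bibitem{acy19} J. R. Akeroyd, J. B. Conway and L. Yang, \textit{On nontangential limits and shift invariant subspaces}, Integral Equations Operator Theory {\bf 91} (2019).

\bibitem{apr20} L. Ambrosio, A. C. Ponce and R. Rodiac, \textit{Critical weak-$L^p$ differentiability of singular integrals}, Rev. Mat. Iberoam. {\bf 36} (2020), 2033--2072; arXiv:1810.03924.

\bibitem{a82} S. Axler, \textit{Multiplication operators on Bergman spaces}, J. Reine Angew. Math. {\bf 336} (1982), 26--44.

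\bibitem{b67} A. Browder, \textit{Point derivations on function algebras}, J. Funct. Anal. {\bf 1} (1967), 22--27.

\bibitem{cz52} A. P. Calder\'on and A. Zygmund, \textit{On the existence of certain singular integrals}, Acta Math. {\bf 88} (1952), 85--139.

\bibitem{cha74} J. Chaumat, \textit{Adh\'erence faible \'etoile d'alg\`ebres de fractions rationnelles}, Ann. Inst. Fourier (Grenoble) {\bf 24} (1974), 93--120.

\bibitem{conway} J. B. Conway, \textit{The theory of subnormal operators}, Math. Surveys Monogr. 36, Amer. Math. Soc., 1991.

\bibitem{co77} J. B. Conway and R. F. Olin, \textit{A functional calculus for subnormal operators, II}, Mem. Amer. Math. Soc., no. 184 (1977).

\bibitem{dud84} J. Dudziak, \textit{Spectral mapping theorems for subnormal operators}, J. Funct. Anal. {\bf 56} (1984), 360--387.

\bibitem{eg} L. C. Evans and R. F. Gariepy, \textit{Measure theory and fine properties of functions}, CRC Press, 1992.

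\bibitem{h96} P. Haj\l asz, \textit{On approximate differentiability of functions with bounded deformation}, Manuscripta Math. {\bf 91} (1996), 61--72.

\bibitem{stein} E. M. Stein, \textit{Singular integrals and differentiability properties of functions}, Princeton Univ. Press, 1970.

\bibitem{thomson} J. E. Thomson, \textit{Approximation in the mean by polynomials}, Ann. of Math. {\bf 133} (1991), 477--507.

\bibitem{Tol03} X. Tolsa, \textit{Painlev\'e's problem and the semiadditivity of analytic capacity}, Acta Math. {\bf 190} (2003), 105--149.

\bibitem{Tol14} X. Tolsa, \textit{Analytic capacity, the Cauchy transform, and non-homogeneous Calder\'on--Zygmund theory}, Birkh\"auser, 2014.

\bibitem{y23} L. Yang, \textit{Invertibility in weak-star closed algebras of analytic functions}, J. Funct. Anal. {\bf 285} (2023), Paper No. 110143; arXiv:2301.06305.

\bibitem{y24} L. Yang, \textit{Multiplication operators on Hilbert spaces}, arXiv:2403.12992 (2024).

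\end{thebibliography}

\end{document}
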